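\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\K{{\mathbb K}}

\title{Periodic triangulations of $\R^n$ and the Laplace expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Avvakumov and Karasev showed that a $\Z^n$-periodic triangulation of $\R^n$, possibly with curved simplices, has at least as many orbits of $n$-simplices as the tensor rank of the $n\times n$ determinant. We derive this theorem from a telescoping sum and the Laplace expansion, with no cohomology, subdivision, or passage to a limit. The only topological fact we use is that cycles in $\R^n$ are boundaries, so the bound extends to all acyclic complexes with a free $\Z^n$-action, over any field.

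We also include a short proof, free of representation theory, of the lower bound $\frac{n^{n-1}}{(n-1)!}$ on this tensor rank, which is due to Han, Ju, and Kim.
\end{abstract}

\maketitle

\section{Main results}

By a \emph{$\Z^n$-invariant} (or \emph{periodic}) \emph{triangulation of $\R^n$} we mean a simplicial complex $\mathcal T$ with a simplicial action of $\Z^n$, together with a homeomorphism onto $\R^n$ that turns this action into the integer translations. No linearity or smoothness is required of the homeomorphism, and a simplex may have several vertices in one orbit.

Our aim is to give an elementary proof of the lower bound of Avvakumov and Karasev \cite{AK} on the size of such a triangulation. The bound is stated in terms of the \emph{determinant tensor}
\[
{\det}_n=\sum_{\pi\in S_n}\sgn(\pi)\, e_{\pi(1)}\otimes\dots\otimes e_{\pi(n)},
\]
where $e_1,\ldots,e_n$ is the standard basis.

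\begin{definition}[Tensor rank]
Let $\K$ be a field. A tensor in $(\K^n)^{\otimes n}$ is \emph{decomposable} if it has the form $u_1\otimes\dots\otimes u_n$. We write $\rank_\K(T)$ for the least number of decomposable tensors that add up to $T$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.5]{AK}}]
\label{theorem:main}
If a $\Z^n$-invariant triangulation of $\R^n$ has $N$ orbits of $n$-dimensional simplices, then
\[
N\geq\rank_\R({\det}_n)\geq\frac{n^{n-1}}{(n-1)!}.
\]
\end{theorem}

The only earlier proof of the first inequality that we know is the original one, which has two stages. First, the skew-commutativity of the cup product is used to prove a bound for simplicial cell complexes \cite[Theorem 1.3]{AK}. The torus $\mathcal T/\Z^n$ need not be such a complex. So, in the second stage, one passes to a barycentric subdivision, moves the barycenters towards the old vertices, and checks that at most one of the $(n+1)!$ pieces of each simplex contributes to the cup product in the limit.

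We need neither stage, and we never form the torus. Instead, we build in $\mathcal T$ a chain that imitates the unit cube, one dimension at a time. The formula for the boundary of a cube then turns into the Laplace expansion of the determinant. Since this uses so little about $\R^n$, the same proof gives more:

\begin{theorem}
\label{theorem:acyclic}
Let $\K$ be a field and let $\mathcal S$ be a non-empty simplicial complex with $\widetilde H_k(\mathcal S;\K)=0$ for all $k<n$. If $\Z^n$ acts on $\mathcal S$ simplicially, and freely on the vertices, then $\mathcal S$ has at least $\rank_\K({\det}_n)$ orbits of $n$-dimensional simplices.
\end{theorem}

The second inequality in Theorem~\ref{theorem:main} is not proved in \cite{AK}. It is quoted there from Han, Ju, and Kim \cite{HJK}, who obtain it with the help of the representation theory of $\mathrm{SL}_n$. To make the whole statement self-contained, we reprove it in Section~\ref{section:rank}. We follow their plan, but replace the representation theory by the computation of one commutator.

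\subsection*{Acknowledgments}
Several ingredients are borrowed. The lexicographic order and the tensors $\omega(\sigma)$ below already appear in \cite{AK}, where the latter come from the Alexander--Whitney formula for the cup product. The construction of the chains $Q_I$ is the usual comparison of resolutions \cite[Section I.7]{Brown}, written out for the Koszul resolution of $\Z^n$. Pairing such chains with a discrete Stokes formula is a known way of proving theorems of Borsuk--Ulam type, see \cite{HSSZ}. The commutator in Section~\ref{section:rank} is the classical $\mathfrak{sl}_2$ identity behind the hard Lefschetz theorem for exterior algebras. None of the results of these works is assumed below.

\section{Proofs}

For a subset $I=\{i_1<\dots<i_k\}$ of $\{1,\ldots,n\}$ put
\[
{\det}_I=\sum_{\pi\in S_k}\sgn(\pi)\, e_{i_{\pi(1)}}\otimes\dots\otimes e_{i_{\pi(k)}},\qquad {\det}_\varnothing=1.
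\]
Grouping the terms by their first factor gives the \emph{Laplace expansion}
\begin{equation}
\label{equation:laplace}
{\det}_I=\sum_{j=1}^k(-1)^{j-1}\,e_{i_j}\otimes{\det}_{I\setminus i_j}.
\end{equation}

The idea of the proof is that the boundary of a cube has the same shape as \eqref{equation:laplace}: it is an alternating sum, over the directions $i_j$, of the differences of two facets that are translates of each other by $e_{i_j}$. We define a tensor-valued ``volume'' $\omega$ of chains that converts one formula into the other.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Regard the vertices of the triangulation $\mathcal T$ as points of $\R^n$, and always list the vertices of a simplex $[v_0,\ldots,v_k]$ in increasing lexicographic order. Translations preserve this order. A \emph{chain} is a finite real linear combination of simplices of $\mathcal T$. Let $t_i$ be the translation by $e_i$. The $t_i$ act on chains, commuting with each other and with the boundary operator $\partial$.

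\smallskip
\emph{The volume.} For $\sigma=[v_0,\ldots,v_k]$ put $u_j=v_j-v_{j-1}$ and
\[
\omega(\sigma)=u_1\otimes\dots\otimes u_k,\qquad \eta(\sigma)=v_0\otimes\omega(\sigma),
\]
where the empty product is $1$. Extend $\omega$ and $\eta$ linearly to chains. We claim that
\begin{equation}
\label{equation:stokes}
\eta(t_ic-c)=e_i\otimes\omega(c),\qquad\text{and}\qquad \eta(\partial c)=\omega(c)\quad\text{if }\dim c\geq1.
\end{equation}
The first identity holds because $t_i$ adds $e_i$ to $v_0$ and does not change the $u_j$. For the second, let $P_j$ be the product $u_1\otimes\dots\otimes u_k$ with $u_j$ omitted, and let $P_{k+1}=0$. Deleting $v_0$ or $v_k$ from $\sigma$ removes the first or the last factor of $\omega(\sigma)$. Deleting any other $v_j$ replaces $u_j\otimes u_{j+1}$ by $u_j+u_{j+1}$. So the sum over the facets telescopes:
\[
\eta(\partial\sigma)=v_1\otimes P_1+v_0\otimes\sum_{j=1}^k(-1)^j(P_j+P_{j+1})=(v_1-v_0)\otimes P_1=\omega(\sigma).
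\]

\smallskip
\emph{The cube.} Let $Q_\varnothing$ be any vertex. By induction on $k$, choose for every $I=\{i_1<\dots<i_k\}$ a $k$-chain $Q_I$ with
\begin{equation}
\label{equation:cube}
\partial Q_I=\sum_{j=1}^k(-1)^{j-1}(t_{i_j}-1)\,Q_{I\setminus i_j}.
\end{equation}
Let us check that this is possible. For $k=1$ the right hand side is a difference of two vertices. For $k\geq2$ it is a cycle: its boundary consists of the terms $(t_{i_p}-1)(t_{i_q}-1)Q_{I\setminus\{i_p,i_q\}}$ with $p<q$, each taken once with the sign $(-1)^{p-1}(-1)^{q-2}$ and once with the opposite sign $(-1)^{q-1}(-1)^{p-1}$. In both cases it is a boundary, since the simplicial homology of $\mathcal T$ equals the singular homology of the contractible space $\R^n$ \cite[Theorem 2.27]{Hatcher}.

\smallskip
\emph{The volume of the cube.} Applying $\eta$ to \eqref{equation:cube} and using \eqref{equation:stokes}, we get
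\[
\omega(Q_I)=\sum_{j=1}^k(-1)^{j-1}\,e_{i_j}\otimes\omega(Q_{I\setminus i_j}).
\]
This is the recursion \eqref{equation:laplace}, and $\omega(Q_\varnothing)=1$. Hence
\[
\omega(Q_{\{1,\ldots,n\}})={\det}_n.
\]
Thus ${\det}_n$ is a linear combination of the decomposable tensors $\omega(\sigma)$, where $\sigma$ runs over the $n$-simplices. Since $\omega(\sigma)$ depends only on the orbit of $\sigma$, we conclude that $\rank_\R({\det}_n)\leq N$.

The remaining inequality, which does not involve $\mathcal T$, is Proposition~\ref{proposition:rank} below.
\end{proof}

\begin{remark}
As an example, cut every unit square of the plane along its diagonal of slope $1$. One may take $Q_\varnothing=[0]$, $Q_{\{i\}}=[0,e_i]$, and
\[
Q_{\{1,2\}}=[0,e_1,e_1+e_2]-[0,e_2,e_1+e_2].
\]
Then $\omega(Q_{\{1,2\}})=e_1\otimes e_2-e_2\otimes e_1$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{theorem:acyclic}]
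Choosing a vertex in each orbit identifies the vertex set with $\Z^n\times O$, where $O$ is the set of vertex orbits. Fix a linear order on $O$. The lexicographic order on $\Z^n\times O$ is then $\Z^n$-invariant. Use chains with coefficients in $\K$, and in the definitions of $u_j$ and $\eta$ let a vertex $(g,o)$ stand for the image of $g$ in $\K^n$. The three steps above apply without change. The right hand side of \eqref{equation:cube} is now a boundary because $\widetilde H_{k-1}(\mathcal S;\K)=0$ for $1\leq k\leq n$.
\end{proof}

\section{Lower bound on the tensor rank of the determinant}
\label{section:rank}

Let $\Lambda=\bigoplus_k\Lambda^k$ be the exterior algebra of $\R^n$, with the orthonormal basis $e_I=e_{i_1}\wedge\dots\wedge e_{i_k}$. Denote by $a_i$ the operator $x\mapsto e_i\wedge x$. Its adjoint $a_i^*$ sends $e_I$ to $(-1)^{j-1}e_{I\setminus i_j}$ if $i=i_j$, and to $0$ if $i\notin I$. We use two standard identities, both immediate on the basis:
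\[
a_i^*a_j+a_ja_i^*=\delta_{ij},\qquad\qquad \sum_i a_ia_i^*=k\quad\text{on }\Lambda^k.
\]
Both propositions of this section are from \cite[Section 4]{HJK}. Only the proof of the first one differs in substance from the proof given there.

\begin{proposition}
\label{proposition:injective}
For $1\leq k\leq n$, the operator $E=\sum_i a_i\otimes a_i^*$ on $\Lambda\otimes\Lambda$ maps $\Lambda^{k-1}\otimes\Lambda^k$ injectively to $\Lambda^k\otimes\Lambda^{k-1}$.
\end{proposition}

\begin{proof}
Put $R=\sum_{i,j}a_ia_j^*\otimes a_ja_i^*$. On $\Lambda^{k-1}\otimes\Lambda^k$ the two identities give
\[
E^*E=\sum_{i,j}a_j^*a_i\otimes a_ja_i^*=k-R,\qquad
EE^*=\sum_{i,j}a_ia_j^*\otimes a_i^*a_j=(k-1)-R.
\]
Therefore $|Ex|^2=|x|^2+|E^*x|^2\geq|x|^2$ for every $x$ in this space.
\end{proof}

\begin{proposition}
\label{proposition:rank}
$\rank_\R({\det}_n)\geq\frac{n^{n-1}}{(n-1)!}$.
\end{proposition}

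\begin{proof}
Put $W_k=\Lambda^{k-1}\otimes\dots\otimes\Lambda^0$ and $W_k'=\Lambda^k\otimes\dots\otimes\Lambda^1$, with $W_0=W_0'=\R$. For $T\in(\R^n)^{\otimes k}$ and $w\in W_k$, let $T\wedge w\in W'_k$ be their wedge product taken factor by factor. Define
\[
\Phi_k\colon\Lambda^k\otimes W_k\to W_k',\qquad \Phi_k(e_I\otimes w)={\det}_I\wedge w.
\]
By \eqref{equation:laplace}, for $y\in\Lambda^{k-1}$ and $w\in W_{k-1}$ we have
\[
\Phi_k(e_I\otimes y\otimes w)=\sum_i a_iy\otimes\Phi_{k-1}(a_i^*e_I\otimes w)
=(\mathrm{id}\otimes\Phi_{k-1})\bigl(E(y\otimes e_I)\otimes w\bigr).
\]
Since $\Phi_0$ is the identity, Proposition~\ref{proposition:injective} and induction show that every $\Phi_k$ is injective. For $k=n$ this means that the map $w\mapsto{\det}_n\wedge w$ has rank $\dim W_n=\prod_{k=0}^{n-1}\binom nk$.

On the other hand, the wedge product with a non-zero vector has rank $\binom{n-1}k$ on $\Lambda^k$. So for a decomposable $T$ the map $w\mapsto T\wedge w$ on $W_n$ has rank at most $\prod_{k=0}^{n-1}\binom{n-1}k$. The rank of linear maps is subadditive, and hence
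\[
\rank_\R({\det}_n)\geq\prod_{k=0}^{n-1}\frac{\binom nk}{\binom{n-1}k}=\prod_{k=0}^{n-1}\frac n{n-k}=\frac{n^{n-1}}{(n-1)!}.\qedhere
\]
\end{proof}

\end{document}
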